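\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\lqs{\leqslant}
\def\gqs{\geqslant}
\def\res{\operatornamewithlimits{Res}}
\def\li{\operatorname{Li}_2}
\newcommand{\e}{\eqref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\begin{document}

\title{Rademacher's conjecture holds for a rearrangement of Euler's product}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rademacher expanded the partition generating function into partial fractions and conjectured that his coefficients are the limits of those of the finite Euler products. The conjecture is known to be false. We prove that it becomes true when the factors are multiplied in a different order. A single ordering works at every root of unity and for every coefficient, and its Sylvester waves converge term by term to the Hardy--Ramanujan--Rademacher series. In this ordering the $N$th factor is $1-q^{a_N}$ with $a_N\lqs(2+o(1))N$. We also show that, for some $\delta>0$, no ordering with $a_N\lqs (1+\delta)N$ can succeed.
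\end{abstract}

\section{Introduction}
\subsection{Partitions with parts in a finite set}
For a subset $S$ of $\N=\{1,2,3,\dots\}$, let $p_S(n)$ count the partitions of $n$ with all parts in $S$, so that
\begin{equation*}
 F_S(q):=\prod_{a\in S}\frac1{1-q^a}=\sum_{n=0}^\infty p_S(n)q^n \qquad(|q|<1).
\end{equation*}
When $S$ is finite and nonempty, $F_S$ is rational and has a partial fraction decomposition
\begin{equation}\label{pf}
 F_S(q)=\sum_{\substack{0\lqs h<k\\ (h,k)=1}}\ \sum_{\ell\gqs1}\frac{C_{hk\ell}(S)}{(q-e^{2\pi ih/k})^\ell}
\end{equation}
with finitely many nonzero terms. Comparing coefficients leads to Sylvester's formula
\begin{equation}\label{syl}
 p_S(n)=\sum_{k\gqs1}W_k(S,n),\qquad W_k(S,n):=\sum_\xi\xi^{-n}\res_{z=0}e^{nz}F_S(\xi e^{-z}),
\end{equation}
where $\xi$ runs over the primitive $k$th roots of unity. The quasipolynomial $W_k(S,n)$ is called the $k$th \emph{wave}. We write $[N]$ for $\{1,\dots,N\}$; the classical restricted partitions correspond to $S=[N]$.

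\subsection{Unrestricted partitions and Rademacher's conjecture}
Put $F:=F_\N$ and $p(n):=p_\N(n)$. Let $\omega_{hk}:=e^{\pi i s(h,k)}$, with $s(h,k)$ the Dedekind sum, and define
\begin{equation}\label{bdef}
 B_{hk}(n):=\frac{\omega_{hk}}{12\sqrt3}\Big(\frac\pi k\Big)^{5/2}L_{3/2}\Big(\frac{\pi^2}{6k^2}\Big(n-\frac1{24}\Big)\Big),
 \qquad L_{3/2}(y):=\sum_{j=0}^\infty\frac{y^j}{j!\,\Gamma(j+5/2)}.
\end{equation}
The Hardy--Ramanujan--Rademacher series \cite{Ra2}, \cite[(128.1)]{Ra} then reads
\begin{equation}\label{hrr}
 p(n)=\sum_{k=1}^\infty R_k(n),\qquad R_k(n):=\sum_{\substack{0\lqs h<k\\(h,k)=1}}e^{-2\pi ihn/k}B_{hk}(n).
\end{equation}
From it Rademacher derived an expansion of $F(q)$, for $|q|<1$, that has exactly the shape \e{pf}. On writing out the difference operator in \cite[(130.6)]{Ra}, its coefficients are
\begin{equation}\label{cinf}
 C_{hk\ell}(\infty):=-e^{2\pi ih\ell/k}\sum_{j=0}^{\ell-1}(-1)^{\ell-1-j}\binom{\ell-1}{j}B_{hk}(-j-1).
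\end{equation}
He conjectured \cite[p.~302]{Ra} that $C_{hk\ell}([N])\to C_{hk\ell}(\infty)$ as $N\to\infty$. This would exhibit \e{hrr} as the limit of the elementary formulas \e{syl}. Szekeres \cite[p.~108]{Sz} had also noticed that the terms of these two formulas seem to match; see the discussion in \cite[Sect.~1.2]{OS18}.

Andrews \cite{An} drew attention to the problem, and Munagi \cite{Mu} treated an analog for a different kind of decomposition. The computations of Sills and Zeilberger \cite{SZ} then indicated that the limits do not exist. The conjecture was disproved by Drmota and Gerhold \cite{DG} and by O'Sullivan \cite{OS16,OS16b}. In \cite{OS20}, O'Sullivan found complete asymptotic expansions for every $C_{hk\ell}([N])$ and every wave. Their main terms oscillate, with amplitude about $e^{0.068N/k}$, and are governed by a zero of the dilogarithm. Rademacher's numbers \e{cinf} play no part in these expansions.

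\subsection{Main results}
The product $F(q)$ converges absolutely for $|q|<1$, so the order of its factors has no effect on it. The order does affect the partial products, however, and we find that the conjecture fails only because of this choice. For a permutation $a_1,a_2,a_3,\dots$ of $\N$, write $S_N:=\{a_1,\dots,a_N\}$.

\begin{theorem}\label{main}
There is a permutation $a_1,a_2,a_3,\dots$ of $\N$ such that
\begin{equation*}
 \lim_{N\to\infty}C_{hk\ell}(S_N)=C_{hk\ell}(\infty)
\end{equation*}
for all coprime $h,k$ with $0\lqs h<k$ and all $\ell\gqs1$. It satisfies $\limsup_{N\to\infty} a_N/N\lqs2$.
\end{theorem}

The permutation is produced by an explicit random rule that succeeds with probability one. The rule makes no reference to the values \e{cinf}. Nothing is averaged and no poles are grouped together: the convergence is that of the individual coefficients, as factors are included one at a time.

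\begin{theorem}\label{wave}
For the permutation of Theorem \ref{main}, and all $k\in\N$ and $n\in\Z$,
\begin{equation*}
 \lim_{N\to\infty}W_k(S_N,n)=R_k(n).
\end{equation*}
Also, for each root of unity $\xi=e^{2\pi ih/k}$ and each $q\neq\xi$, the principal parts converge:
\begin{equation}\label{princ}
 \lim_{N\to\infty}\sum_{\ell\gqs1}\frac{C_{hk\ell}(S_N)}{(q-\xi)^\ell}=\sum_{\ell\gqs1}\frac{C_{hk\ell}(\infty)}{(q-\xi)^\ell}.
\end{equation}
\end{theorem}

Since $p_{S_N}(n)=p(n)$ for large $N$, the series \e{hrr} is therefore the termwise limit of a sequence of finite Sylvester formulas for $p(n)$. Both theorems come from the next result, which covers all powers of $F$ as well.

\begin{theorem}\label{gen}
The permutation of Theorem \ref{main} has the following property. Let $\xi$ be a root of unity, let $r\in\N$, and let $g$ be holomorphic in an open disk centered at $0$. Let $\mathcal K$ be any positively oriented circle $|z-\kappa|=\kappa>0$ inside this disk. Then
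\begin{equation}\label{geneq}
 \lim_{N\to\infty}\res_{z=0}g(z)F_{S_N}(\xi e^{-z})^r=\frac1{2\pi i}\int_{\mathcal K}g(z)F(\xi e^{-z})^r\,dz.
\end{equation}
\end{theorem}

For $g(z)=e^{nz}$, the right side of \e{geneq} is the integral over a Ford circle that gives the contribution of $\xi$ to the Rademacher--Zuckerman series \cite{RZ} for the coefficients of $F^r$. The case $r=24$ corresponds to the reciprocal of the modular discriminant.

Our last theorem extends the disproof of the conjecture, and shows that the $2$ in Theorem \ref{main} cannot be replaced by a number close to $1$.

\begin{theorem}\label{neg}
There is a $\delta>0$ such that every permutation of $\N$ with $\limsup a_N/N\lqs1+\delta$ satisfies
\begin{equation*}
 |C_{011}(S_N)|+|C_{012}(S_N)|\gqs e^{0.06N}
\end{equation*}
for all sufficiently large $N$.
\end{theorem}

In our ordering some integers appear very late, and the proof gives no useful rate of convergence. We do not know whether the constant $2$ is best possible, or whether another permutation could produce limits different from Rademacher's.

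\subsection{Methods of proof}
The following outline is for motivation only. Take $\xi=1$ and suppose $S\subset[1,t)$. The residue in \e{geneq} is an integral over any path around $0$ that crosses the imaginary axis only at $\pm2\pi i/t$. The left half plane causes no difficulty. In the right half plane we would like the path to approach $\mathcal K$, where $F$ is bounded. The task is to keep $F_S$ bounded on the stretch from $\pm2\pi i/t$ to the region where $F_S$ resembles $F$.

If $S$ contains each integer $a$ with probability $\phi(a/t)$, then $\log|F_S(e^{-iy})|$ is roughly
\begin{equation}\label{Phi}
 t\sum_{m\gqs1}\frac{\Re\Phi(imty)}m\qquad\text{for}\qquad\Phi(z):=\int_0^1\phi(s)e^{-zs}\,ds.
\end{equation}
The natural order has $\phi=1$ on $[0,1]$. Then $\Re\Phi(i\eta)=(\sin\eta)/\eta$, which is positive just beyond $\eta=2\pi$. We use instead
\begin{equation}\label{phi}
 \phi(s):=1-s+\frac{\sin 2\pi s}{2\pi}\quad(0\lqs s\lqs1),\qquad \phi(s):=0\quad(s>1).
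\end{equation}
This decreases from $1$ to $0$, and
\begin{equation}\label{sel}
 2\Re\Phi(2\pi i\eta)=\Big(\frac{\sin\pi\eta}{\pi\eta}\Big)^2\frac1{1-\eta^2}\lqs0\qquad\text{for}\qquad|\eta|\gqs1.
\end{equation}
The function in \e{sel} is Selberg's minorant of the indicator function of $[-1,1]$; see \cite{Va}. It is also the one-dimensional function of Cohn and Elkies \cite{CE}. Its change of sign comes exactly where our path has to cross the imaginary axis.

Since \e{sel} vanishes at the nonzero integers, it leaves no room for the fluctuations of a random set. We create room by withholding a further, sparser collection of parts. These cause fluctuations of their own, so they are spread over all scales, with the parts withheld at one scale compensating for the fluctuations at larger scales. A loss of the size of a power of $\log(1/|z|)$ remains in the exponent, and it is removed by withholding one more set, which is very sparse and not random.

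Choosing exponents at random with Fej\'er weights is a known device for making a product $\prod(1-q^a)$ small on the unit circle. It appears in the work of Kolountzakis \cite{Ko} and of Bourgain and Chang \cite{BC} on a problem of Erd\H os and Szekeres, and Lemma \ref{gain} uses the same positivity. Propositions 1.1 and 1.2 of \cite{BC} show a contrast between densities $1/2$ and nearly $1$ that is similar to the contrast between Theorems \ref{main} and \ref{neg}.

We write $f\ll g$ or $f=O(g)$ when $|f|\lqs Cg$, and $f\asymp g$ when $f\ll g\ll f$. The letters $c$ and $C$ stand for positive constants that may change from line to line.

\section{Constructing the ordering}\label{con}
\subsection{The probabilities}
For real $t\gqs3$ and $u>0$ define
\begin{equation*}
 \beta_t(u):=\frac2{\max\{3,\ \log((\log t)/u)\}},\qquad w_t(u):=u\beta_t(u),\qquad \nu_t(u):=u^6\,w_t(u)\,2^{w_t(u)}.
\end{equation*}
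Then $\beta_t(u)$ is continuous, nondecreasing in $u$ and nonincreasing in $t$, and it tends to $0$ as $t\to\infty$. Also
\begin{equation}\label{top}
 \beta_t(u)\lqs 2/3,\quad\text{with equality if}\quad u\gqs(\log t)/20.
\end{equation}

\begin{lemma}\label{wlem}
The function $w_t$ is increasing, with derivative at most $8/9$. We have $\beta_t(u/2)\gqs\frac34\beta_t(u)$ and
\begin{equation}\label{key}
 w_t\big(2u-w_t(u)\big)\lqs2w_t(u).
\end{equation}
\end{lemma}
\begin{proof}
Away from one point, $w_t'$ equals either $2/3$ or $\beta_t+\beta_t^2/2\lqs8/9$. From the definition,
\begin{equation*}
 1/\beta_t(u)-1/\beta_t(2u)\lqs\tfrac12\log2<\tfrac12.
\end{equation*}
Since $1/\beta_t\gqs3/2$, this gives the second claim. It also gives $\beta_t(2u)\lqs2\beta_t(u)/(2-\beta_t(u))$. The left side of \e{key} is at most $(2-\beta_t(u))\,u\,\beta_t(2u)$, and so \e{key} follows.
\end{proof}

Let $x_+:=\max(x,0)$ and $\psi(s):=(1-s)_+^3$. With $\phi$ as in \e{phi}, define for integers $a\gqs0$
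\begin{align}
 \sigma_t(a)&:=(1+t^{-1/10})\sum_{j=1}^\infty\frac{\nu_t(j)}{2^j}\Big(1-\frac a{2^j}\Big)_+,\label{sig}\\
 \rho_t(a)&:=\phi(a/t)-\sigma_t(a)\psi(a/t).\notag
\end{align}
We have $\nu_t(j)\lqs j^72^{2j/3}$, and $\nu_t(j)$ is nonincreasing in $t$ with limit $0$. Hence
\begin{equation}\label{sigb}
 \sigma_t(a)\ll(1+a)^{-1/4}\quad\text{uniformly in }t,\qquad\text{and}\qquad\lim_{t\to\infty}\sigma_t(0)=0.
\end{equation}

\begin{lemma}\label{rho}
There is a $t_0$ such that the following hold for $t\gqs t_0$ and $a\in\N$. We have $\sigma_t(0)\lqs1$ and $0\lqs\rho_t(a)\lqs1$. The function $t\mapsto\rho_t(a)$ is continuous and nondecreasing, with limit $1$. Finally,
\begin{equation}\label{rhob}
 \rho_t(a)\ll\psi(a/t),\qquad 1-\rho_t(a)\ll\sigma_t(a)+\min(1,a/t)^3.
\end{equation}
\end{lemma}
\begin{proof}
We have $\phi(s)\asymp\psi(s)$ and $1-\phi(s)\ll s^3$. With \e{sigb}, this gives everything except the monotonicity. For that we may suppose $s:=a/t<1$. Write $\sigma:=\sigma_t(a)$, which is piecewise smooth in $t$. The first factor in \e{sig} ensures that $-t\,\partial\sigma/\partial t\gqs t^{-1/10}\sigma/20$. Also $-\phi'(s)=2\sin^2\pi s\gqs2\pi^2s^2(1-s)^2$. Therefore
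\begin{equation*}
 t\frac{\partial\rho_t(a)}{\partial t}\gqs(1-s)^2\Big(2\pi^2s^3-3s\sigma+\frac{(1-s)\sigma}{20\,t^{1/10}}\Big).
\end{equation*}
If $s^2\gqs\sigma$, the first term in the parentheses outweighs the second. Otherwise $s^2<\sigma\ll(st)^{-1/4}$, so that $s\ll t^{-1/9}$. Then the third term outweighs the second when $t$ is large.
\end{proof}

\subsection{The random sets}
Let $U_1,U_2,\dots$ be independent random variables, uniformly distributed on $(0,1)$. For $t\gqs t_0$ put
\begin{equation*}
 X_t:=\{a\in\N: U_a\lqs\rho_t(a)\},\qquad T_a:=\min\{t\gqs t_0:a\in X_t\},\qquad V_t(Y):=\sum_{a\lqs Y}(1-\rho_t(a)).
\end{equation*}
The finite sets $X_t$ increase with $t$, and their union is $\N$. We also need the increasing sequence and the nested sets
\begin{equation*}
 d_j:=j\big\lfloor2^{j^{1/6}}\big\rfloor\quad(j\in\N),\qquad D_J:=\{d_j: 2^J\mid j\}\quad(J\gqs0).
\end{equation*}
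Note that $j\mid d_j$, that the $D_J$ have empty intersection, and that
\begin{equation}\label{dsize}
 2^{j^{1/6}-1}\lqs d_j\lqs2^{7j^{1/6}}.
\end{equation}
Lastly, fix numbers $t_0<\tau_1<\tau_2<\cdots$ tending to infinity so fast that
\begin{equation}\label{tau}
 w_{\tau_J}(4^J)\lqs1\qquad\text{and}\qquad V_{\tau_J}\big(16^{4^J}\big)\lqs2^{-J}.
\end{equation}

\begin{prop}\label{as}
With probability one, the following statements hold.
\begin{enumerate}
\item For all $t\gqs t_0$, all integers $Y\gqs2$ and all $\zeta\in\C$ with $|\zeta|\lqs1$,
\begin{equation}\label{conc}
 \sum_{a\lqs Y}\big(1_{X_t}(a)-\rho_t(a)\big)\zeta^a\ll\sqrt{V_t(Y)\log Y}+\log Y,
\end{equation}
with an implied constant depending only on the sequence $(U_a)$.
\item For all large $t$ we have $X_t\subseteq[1,t-1]$ and $D_0\cap[1,t^{3/4}]\subseteq X_t$.
\item For all large $J$, every positive integer up to $16^{4^J}$ belongs to $X_{\tau_J}$.
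\item The $T_a$ that exceed $t_0$ are distinct from each other and from all the $\tau_J$.
\end{enumerate}
\end{prop}
\begin{proof}
Fix $Y$, and set $\rho_\infty:=1$ and $X_\infty:=\N$. Since $V_t(Y)\lqs Y$ is continuous and nonincreasing in $t$, we may choose $t_0<t_1<\dots<t_n=\infty$, with $n\lqs Y$, so that it drops by at most $1$ from each $t_i$ to the next.

Bernstein's inequality says that a sum of independent, real, centered variables, each bounded by $1$ and with total variance at most $V$, exceeds $\lambda$ in absolute value with probability at most $2\exp(-\lambda^2/(2V+2\lambda/3))$. Apply it to real and imaginary parts. For each $t=t_i$ and each $\zeta$ with $\zeta^{Y^2}=1$, we find that \e{conc} holds with an absolute constant outside an event of probability $O(Y^{-10})$. Similarly, outside an event of probability $O(Y^{-10})$, the set $X_{t_{i+1}}\setminus X_{t_i}$ has $O(\log Y)$ elements up to $Y$. There are $O(Y^3)$ such events in all. By the Borel--Cantelli lemma, almost surely none of them occurs once $Y$ is large.

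For $t_i\lqs t\lqs t_{i+1}$, the sum in \e{conc} now differs from its value at $t_{i+1}$ by $O(\log Y)$, and $V_{t_{i+1}}(Y)\lqs V_t(Y)$. The derivative of the sum with respect to $\zeta$ is at most $Y^2$ on the unit circle, so the bound extends to $|\zeta|=1$. By the maximum principle it extends to $|\zeta|\lqs1$. Enlarging the constant takes care of the finitely many remaining $Y$, and (i) is proved.

By \e{rhob}, the probability that $a\in X_{a+1}$ is $O(a^{-3})$. So this happens for only finitely many $a$, giving the first part of (ii). Since $\sum_jd_j^{-1/5}$ converges, we have $U_d\lqs1-d^{-1/5}$ for all but finitely many $d\in D_0$. If $d\lqs t^{3/4}$ then $1-\rho_t(d)\ll d^{-1/4}$ by \e{sigb} and \e{rhob}. Hence $d\in X_t$, apart from finitely many exceptions that do not depend on $t$. These exceptions also lie in $X_t$ for large $t$, and (ii) follows.

Statement (iii) follows from \e{tau} and the Borel--Cantelli lemma. The $T_a$ are independent, with distribution functions $t\mapsto\rho_t(a)$ that are continuous on $[t_0,\infty)$, and this gives (iv).
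\end{proof}

\subsection{The permutation}
From now on, fix any sequence $(U_a)$ for which Proposition \ref{as} holds. Define
\begin{equation*}
 T_a^*:=\begin{cases}\max(T_a,\tau_{J+1})&\text{if }a\in D_J\setminus D_{J+1},\\ T_a&\text{if }a\notin D_0.\end{cases}
\end{equation*}
Let $a_1,a_2,a_3,\dots$ be the positive integers listed in increasing order of $T_a^*$, with ties broken by size. This is a permutation of $\N$, because each $T_a^*$ is finite and only finitely many lie below any given bound.

For large $N$, put $t=t(N):=T^*_{a_N}$ and define $J=J(N)$ by $\tau_J<t\lqs\tau_{J+1}$. Both $t$ and $J$ tend to infinity with $N$. We have
\begin{equation}\label{seg}
 S_N=X_t\setminus E\qquad\text{for some set $E$ with}\qquad D_{J+1}\subseteq E\subseteq D_J.
\end{equation}
Indeed, by Proposition \ref{as}(iv), $S_N$ equals $X_t\setminus D_J$ if $t<\tau_{J+1}$, and it lies between $X_t\setminus D_J$ and $X_t\setminus D_{J+1}$ if $t=\tau_{J+1}$.

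Take $\zeta=1$ and $Y=\lfloor t\rfloor$ in \e{conc}. With \e{sigb} and \e{dsize} we obtain
\begin{equation}\label{two}
 N=|S_N|=t\int_0^1\phi(s)\,ds+o(t)=\frac t2+o(t),\qquad\text{and so}\qquad a_N\lqs t=(2+o(1))N.
\end{equation}

\section{Estimating $F_{X_t}(\xi e^{-z})$}\label{est}
In this section and the next, $\xi=e^{2\pi ih/k}$ is a fixed primitive $k$th root of unity. Constants may depend on $k$ and on $(U_a)$, and $t$ is assumed to be sufficiently large.

\subsection{The path}
Let $y_0>0$ be small, in terms of $k$, and put $y_t:=2\pi/(kt)$. Let $\mathcal P_t$ be the pair of arcs consisting of the points
\begin{equation}\label{path}
 z=x+iy\qquad\text{with}\qquad y_t\lqs|y|\lqs y_0,\quad|y|=2^{-u},\quad x=2^{w-2u},\quad w=w_t(u).
\end{equation}
We keep the notation $x,y,u,w$ throughout, and write $q:=\xi e^{-z}$. On $\mathcal P_t$ we have $y^2\lqs x\lqs|y|^{4/3}$, and therefore $1/2\lqs\Re(1/z)\lqs2^w$.

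The transformation formula for $F$, as in \cite[Thm.~5.1]{Ap}, states that for $\Re z>0$
\begin{equation}\label{mod}
 F(\xi e^{-z})=\omega_{hk}\Big(\frac{kz}{2\pi}\Big)^{1/2}\exp\Big(\frac{\pi^2}{6k^2z}-\frac z{24}\Big)F\big(\xi'e^{-4\pi^2/(k^2z)}\big),
\end{equation}
where $\xi'$ is a $k$th root of unity. It implies
\begin{equation}\label{Fb}
 \log|F(q)|\lqs C2^w\qquad(z\in\mathcal P_t).
\end{equation}
Our goal in this section is the following bound.

\begin{prop}\label{xb}
For $z\in\mathcal P_t$ we have $\log|F_{X_t}(q)|\lqs u^62^w(C-cw)$. In particular, $\log|F_{X_t}(q)|\lqs Cu^6$.
\end{prop}

For a real function $f$ on $\N$ with $|f|\lqs1$, set
\begin{equation}\label{Lam}
 \Lambda(f):=-\sum_{a=1}^\infty f(a)\log|1-q^a|=\sum_{m=1}^\infty\frac1m\Re\sum_{a=1}^\infty f(a)q^{ma}.
\end{equation}
The terms with $m>1/x$ contribute $O(1)$, since the $m$th is at most $1/(m^2x)$ in size. Also $\sum_{m\lqs1/x}1/m\ll u$. We have
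\begin{equation}\label{split}
 \log|F_{X_t}(q)|=\Lambda\big(\phi(\cdot/t)\big)-\Lambda\big(\sigma_t\psi(\cdot/t)\big)+\Lambda\big(1_{X_t}-\rho_t\big),
\end{equation}
and we treat the three terms in turn.

\subsection{The Selberg term}
\begin{lemma}\label{sb}
Suppose $0<\Re s\lqs1$, $|\Im s|\lqs\pi$ and $|s|\gqs2\pi/t$. Then
\begin{equation*}
 \Re\sum_{a=1}^\infty\phi(a/t)e^{-as}\lqs C\Re\frac1{e^s-1}+O(1).
\end{equation*}
\end{lemma}
\begin{proof}
Integrating by parts in \e{Phi} shows that
\begin{equation*}
 \Phi(\zeta)=\frac1\zeta+\Psi(\zeta)\qquad\text{for}\qquad\Psi(\zeta):=-\frac{4\pi^2(1-e^{-\zeta})}{\zeta^2(\zeta^2+4\pi^2)}.
\end{equation*}
The singularities at $\pm2\pi i$ are removable. In the region $\Re\zeta\gqs0$, $|\zeta|\gqs2\pi$ we have $\Psi'(\zeta)\ll|\zeta|^{-4}$. On the part of the imaginary axis in this region,
\begin{equation*}
 \Re\Psi(i\eta)=\frac{4\pi^2(1-\cos\eta)}{\eta^2(4\pi^2-\eta^2)}\lqs0.
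\end{equation*}
Any $\zeta$ in the region is joined to one of $\pm i|\zeta|$ by a circular arc, centered at $0$, of length at most $\frac\pi2\Re\zeta$. Hence $\Re\Psi(\zeta)\lqs C|\zeta|^{-4}\Re\zeta$, and so
\begin{equation}\label{Pb}
 \Re\Phi(\zeta)\lqs C\Re(1/\zeta)\qquad(\Re\zeta\gqs0,\ |\zeta|\gqs2\pi).
\end{equation}

Since $|s|<4$, we have $1/(e^s-1)=1/s+O(1)$. Summing the geometric series then shows that $\sum_{1\lqs a\lqs R}e^{-as}=\int_0^Re^{-\lambda s}\,d\lambda+O(1)$, uniformly for $R\gqs0$. The decreasing function $\phi(\cdot/t)$ is an average of indicator functions of intervals $[0,R]$. Therefore the sum in the lemma equals $t\Phi(ts)+O(1)$, and \e{Pb} completes the proof.
\end{proof}

\begin{lemma}\label{first}
For $z\in\mathcal P_t$ we have $\Lambda(\phi(\cdot/t))\lqs C(2^w+u)$.
\end{lemma}
\begin{proof}
For $m\lqs1/x$ write $q^m=e^{-s}$ with $|\Im s|\lqs\pi$, so that $\Re s=mx\lqs1$. We check that $|s|\gqs2\pi/t$.

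Suppose first that $m|y|\lqs\pi/k$. If $k\mid m$ then $|\Im s|=m|y|\gqs ky_t=2\pi/t$, and if $k\nmid m$ then $|\Im s|\gqs\pi/k$. Suppose next that $m|y|>\pi/k$. Then $\Re s\gg x/|y|=2^{w-u}$. By \e{top}, this last quantity equals $|y|^{1/3}\gg t^{-1/3}$ when $u\gqs(\log t)/20$. For smaller $u$ it is at least $2^{-u}\gqs t^{-1/20}$.

Thus Lemma \ref{sb} applies to every $m\lqs1/x$, and
\begin{equation*}
 \Lambda(\phi(\cdot/t))\lqs C\sum_{m\lqs1/x}\frac1m\Re\frac{q^m}{1-q^m}+O(u)=C\log|F(q)|+O(u).
\end{equation*}
The equality is \e{Lam} with $f=1$. Now use \e{Fb}.
\end{proof}

\subsection{The withheld parts}
\begin{lemma}\label{gain}
For $z\in\mathcal P_t$ we have $\Lambda(\sigma_t\psi(\cdot/t))\gqs c\,u^6w2^w-Cu$.
\end{lemma}
\begin{proof}
Write $\Delta^2f(j):=f(j-1)-2f(j)+f(j+1)$. A finitely supported sequence $f(0),f(1),\dots$ satisfies $f(a)=\sum_{j\gqs1}\Delta^2f(j)\,(j-a)_+$. The formula for the Fej\'er kernel therefore gives
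\begin{equation}\label{fej}
 \frac{f(0)}2+\sum_{a=1}^\infty f(a)\cos a\eta=\frac12\sum_{j=1}^\infty\Delta^2f(j)\Big(\frac{\sin(j\eta/2)}{\sin(\eta/2)}\Big)^2.
\end{equation}
If $f_1$ and $f_2$ are nonnegative, nonincreasing and convex, then $\Delta^2(f_1f_2)(j)$ equals
\begin{equation*}
 f_2(j)\Delta^2f_1(j)+f_1(j)\Delta^2f_2(j)+\sum_\pm\big(f_1(j\pm1)-f_1(j)\big)\big(f_2(j\pm1)-f_2(j)\big),
\end{equation*}
and every term here is nonnegative. We take $f_1(a)=\sigma_t(a)$ and $f_2(a)=\psi(a/t)|q|^{ma}$, and apply \e{fej} to $f=f_1f_2$ with $\eta=\arg q^m$. Since $f(0)\lqs1$, this shows that
\begin{equation}\label{harm}
 \Re\sum_{a=1}^\infty\sigma_t(a)\psi(a/t)q^{ma}
\end{equation}
is at least $-1/2$ for every $m$.

For $m=k$ we can do better. In this case $\eta=-ky$. Choose the integer $n$ with $2^n\lqs1/(k|y|)<2^{n+1}$, and keep only the term $j=2^n$ in \e{fej}. As $j|\eta|\lqs1$, the squared factor is $\gg4^n$. As $j\lqs t/(2\pi)$ and $kjx\lqs1$, we have $f_2(j)\gg1$. By \e{sig}, $\Delta^2\sigma_t(j)\gqs\nu_t(n)4^{-n}$. So \e{harm} is at least $c\nu_t(n)-1/2$ for $m=k$.

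Now $0\lqs u-n\lqs\log_2(2k)$, and $n\gqs u/2$ because $y_0$ is small. Hence $\nu_t(n)\gg\nu_t(u)=u^6w2^w$ by Lemma \ref{wlem}. Summing over $m\lqs1/x$ in \e{Lam} proves the lemma.
\end{proof}

\subsection{The fluctuations}
\begin{lemma}\label{noise}
For $z\in\mathcal P_t$ we have $\Lambda(1_{X_t}-\rho_t)\ll u^62^w$.
\end{lemma}
\begin{proof}
Put $v:=2u-w$, so that $x=2^{-v}$ and $u\lqs v\lqs2u$, and let $Y:=\lceil4v2^v\rceil$. The terms of \e{Lam} with $a>Y$ or $m>Y$ contribute at most
\begin{equation*}
 \sum_{n>Y}ne^{-nx}\ll x^{-2}e^{-Yx/2}\lqs4^ve^{-2v}\lqs1.
\end{equation*}
Apply \e{conc}, with $\zeta=q^m$, for each $m\lqs Y$. Since $\log Y\ll u$, we obtain
\begin{equation*}
 \Lambda(1_{X_t}-\rho_t)\ll u^{3/2}V_t(Y)^{1/2}+u^2.
\end{equation*}
It is therefore enough to prove $V_t(Y)\ll u^92^{2w}$, and for this we use \e{rhob}.

First,
\begin{equation*}
 \sum_{a\lqs Y}\sigma_t(a)\ll\sum_{j\gqs1}\nu_t(j)\min(1,Y2^{-j})\ll v\sum_{j\gqs1}j^72^{w_t(j)}\min(1,2^{v-j}).
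\end{equation*}
By Lemma \ref{wlem}, $w_t(j)\lqs w_t(v)$ for $j\lqs v$, and $w_t(j)+v-j\lqs w_t(v)-(j-v)/9$ for $j>v$. So the right side is $\ll v^92^{w_t(v)}$, which is $\ll u^92^{2w}$ by \e{key}.

Second, $\sum_{a\lqs Y}\min(1,a/t)^3\lqs\min(Y,Y^4/t^3)$. If $u\gqs(\log t)/20$ then $v=2w$ by \e{top}, and $Y\ll u2^{2w}$. Otherwise $Y\ll u4^u\ll t^{1/2}$, and $Y^4/t^3\ll1$.
\end{proof}

The first inequality of Proposition \ref{xb} follows from \e{split} and Lemmas \ref{first}, \ref{gain} and \ref{noise}. The second follows because $2^w(C-cw)$ is bounded above for $w\gqs0$.

\section{The limits of the coefficients as $N\to\infty$}
We now let $N$ be large, with $t$, $J$ and $E$ as in \e{seg}.

\subsection{Bounding $F_{S_N}$}
\begin{prop}\label{bdd}
For $z\in\mathcal P_t$ we have $F_{S_N}(\xi e^{-z})\ll1$, uniformly in $N$.
\end{prop}
\begin{proof}
By \e{seg}, $F_{S_N}(q)=F_{X_t}(q)G$ with $G:=\prod_{d\in E\cap X_t}(1-q^d)$. Put $H:=2^{-J}u^6$. Each factor of $G$ has $\log|1-q^d|\lqs e^{-dx}$. Since $d_j$ is increasing and $x\gqs4^{-u}$, the lower bound in \e{dsize} gives
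\begin{equation*}
 \sum_{d\in D_J}e^{-dx}\lqs2^{-J}\sum_{j\gqs1}e^{-d_jx}\ll H.
\end{equation*}

Some of the factors are much smaller. Consider the $j\lqs(u/14)^6$ that are divisible by $2^{J+1}k$. There are $\lfloor c_1H\rfloor$ of them, where $c_1:=14^{-6}/(2k)$. For each one, $d_j\in D_{J+1}\subseteq E$. Also $d_j\lqs2^{u/2}\lqs t^{3/4}$ by \e{dsize}, so that $d_j\in X_t$ by Proposition \ref{as}(ii). As $k\mid d_j$, we have $|1-q^{d_j}|\lqs d_j|z|\lqs2^{-u/4}$. Consequently
\begin{equation*}
 \log|G|\lqs CH-cu\lfloor c_1H\rfloor.
\end{equation*}
Because $y_0$ is small, $u$ is large, and it follows that
\begin{equation}\label{Gb}
 \log|G|\lqs C\quad\text{always},\qquad\text{and}\qquad\log|G|\lqs-cuH\quad\text{if }c_1H\gqs1.
\end{equation}

Suppose that $u\gqs4^J$. Since $J$ is large, $c_1H\gqs1$. Also $uH\gqs2^Ju^6$. Proposition \ref{xb} and \e{Gb} then give $\log|F_{S_N}(q)|\lqs(C-c2^J)u^6\lqs0$.

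Suppose instead that $u<4^J$. As $t>\tau_J$, we have $w\lqs1$ by \e{tau}, and so $F(q)\ll1$ by \e{Fb}. By Proposition \ref{as}(iii), $X_t$ contains every integer up to $R:=16^{4^J}$, and $R\gqs x^{-2}$. Hence
\begin{equation*}
 \log\Big|\frac{F_{X_t}(q)}{F(q)}\Big|\lqs\sum_{a>R}e^{-ax}\lqs\frac{e^{-Rx}}x\lqs1.
\end{equation*}
The first bound in \e{Gb} completes the proof.
\end{proof}

Next we cross the imaginary axis. The inner endpoints of $\mathcal P_t$ have $2^u=kt/(2\pi)$, and so $w=2u/3$ by \e{top}. They are therefore the points $x_t\pm iy_t$ with $x_t:=y_t^{4/3}$.

\begin{prop}\label{cross}
For $z=x\pm iy_t$ with $-\infty<x\lqs x_t$, we have $|F_{S_N}(\xi e^{-z})|\lqs\exp(-t^{2/3})$.
\end{prop}
\begin{proof}
Fix the sign, and let $\Theta(x)$ denote $\log|F_{S_N}(\xi e^{-z})|$. Proposition \ref{xb} and \e{Gb} show that
\begin{equation}\label{corner}
 \Theta(x_t)\lqs-c\,t^{2/3}(\log t)^7.
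\end{equation}
For $a\in S_N$ put $\zeta_a:=(\xi e^{\mp iy_t})^a$. Then $\zeta_a^k=e^{\mp2\pi ia/t}$, and $1\lqs a\lqs t-1$ by Proposition \ref{as}(ii). Hence
\begin{equation*}
 |1-\zeta_a|\gqs\frac{|1-\zeta_a^k|}k\gqs\frac{\min(a,t-a)}{kt}.
\end{equation*}
The identity $|1-\lambda\zeta_a|^2=(1-\lambda)^2+\lambda|1-\zeta_a|^2$, valid for real $\lambda$, implies that for $x\lqs x_t$
\begin{equation*}
 |1-e^{-ax}\zeta_a|^2\gqs e^{-ax_t}|1-\zeta_a|^2,\qquad|1-e^{-ax_t}\zeta_a|^2\lqs(tx_t)^2+|1-\zeta_a|^2.
\end{equation*}
Therefore
\begin{equation*}
 \Theta(x)-\Theta(x_t)\lqs\frac12\sum_{a\lqs t-1}\bigg(ax_t+\log\Big(1+\frac{(kt^2x_t)^2}{\min(a,t-a)^2}\Big)\bigg)\lqs Ct^2x_t\lqs Ct^{2/3},
\end{equation*}
where we used $\sum_{j\gqs1}\log(1+R^2/j^2)\lqs\pi R$. Combine this with \e{corner}.
\end{proof}

\subsection{Moving the path of integration}
\begin{proof}[Proof of Theorem \ref{gen}]
Take $y_0$ small enough for the above estimates, and so that $g$ is holomorphic for $|z|\lqs2y_0$. Form a simple closed path $\mathcal C_t$, positively oriented, from these pieces:
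\begin{enumerate}
\item the two arcs $\mathcal P_t$, and the vertical segment joining their outer endpoints;
\item the two horizontal segments from $x_t\pm iy_t$ to $-y_0\pm iy_t$;
\item the vertical segment joining the points $-y_0\pm iy_t$.
\end{enumerate}
The poles of $F_{S_N}(\xi e^{-z})$ are at points $iy$ with $ay\in(2\pi/k)\Z$ for some $a\in S_N$. Since $a<t$, such a point has $y=0$ or $|y|>y_t$. The path meets the imaginary axis only at $\pm iy_t$, and hence
\begin{equation*}
 \res_{z=0}g(z)F_{S_N}(\xi e^{-z})^r=\frac1{2\pi i}\int_{\mathcal C_t}g(z)F_{S_N}(\xi e^{-z})^r\,dz.
\end{equation*}

The integral over (ii) tends to $0$ by Proposition \ref{cross}. On (iii) we have $|F_{S_N}|\lqs\prod_{a\in S_N}(e^{ay_0}-1)^{-1}$, which is bounded in terms of $y_0$. The length of (iii) is $2y_t$, so this integral also tends to $0$.

Parameterize the arcs \e{path} by $y$. Then $dx/dy=(2-w_t'(u))x/y$, which is bounded. For fixed $y$, both $w_t(u)$ and $w_t'(u)$ tend to $0$ as $t\to\infty$, so that $x\to y^2$ and $dx/dy\to2y$. Also $F_{S_N}\to F$ uniformly on compact subsets of the unit disk. By Proposition \ref{bdd} and dominated convergence, the integral over (i) tends to the integral of $g(z)F(\xi e^{-z})^r$ around the boundary of the region $y^2<x<y_0^2$.

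Near $0$, both on this boundary and on $\mathcal K$, the quantity $\Re(1/z)$ lies between two positive constants. By \e{mod}, $F(\xi e^{-z})$ is bounded for all small $z$ with this property. As it is holomorphic for $\Re z>0$, Cauchy's theorem lets us replace the boundary by $\mathcal K$.
\end{proof}

\subsection{Proof of the main theorem}
It remains to evaluate the limit, which is Rademacher's classical calculation.

\begin{lemma}\label{ford}
For $\xi=e^{2\pi ih/k}$ and $n\in\Z$ we have $\displaystyle\frac1{2\pi i}\int_{\mathcal K}e^{nz}F(\xi e^{-z})\,dz=B_{hk}(n)$.
\end{lemma}
\begin{proof}
Put $s=1/z$ and $b:=\pi^2/(6k^2)$. By \e{mod}, the left side is
\begin{equation*}
 \omega_{hk}\Big(\frac k{2\pi}\Big)^{1/2}\frac1{2\pi i}\int_{\Re s=1/(2\kappa)}s^{-5/2}e^{bs+(n-1/24)/s}F(\xi'e^{-24bs})\,ds,
\end{equation*}
with the line traversed upwards. The last factor is $1+O(e^{-24b\Re s})$, and moving the line to the right shows that it may be replaced by $1$. Expand $e^{(n-1/24)/s}$ as a power series and use $\frac1{2\pi i}\int s^{-\alpha}e^{bs}\,ds=b^{\alpha-1}/\Gamma(\alpha)$. The result is $\omega_{hk}(k/2\pi)^{1/2}b^{3/2}L_{3/2}(b(n-1/24))$, which is \e{bdef}.
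\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{wave}]
The substitution $q=\xi e^{-z}$ gives
\begin{equation*}
 C_{hk\ell}(S_N)=\res_{z=0}g_\ell(z)F_{S_N}(\xi e^{-z})\qquad\text{for}\qquad g_\ell(z):=-\xi^\ell e^{-z}(e^{-z}-1)^{\ell-1}.
\end{equation*}
Apply Theorem \ref{gen} with $r=1$ and expand $g_\ell$ by the binomial theorem. By Lemma \ref{ford}, the limit is \e{cinf}. Together with \e{two}, this proves Theorem \ref{main}.

Taking $g(z)=e^{nz}$ and comparing \e{syl} with \e{hrr} gives the limit of the waves. For \e{princ}, take
\begin{equation*}
 g(z)=\frac{-\xi e^{-z}}{q-\xi e^{-z}}=\sum_{\ell\gqs1}\frac{g_\ell(z)}{(q-\xi)^\ell}.
\end{equation*}
This series converges uniformly near $z=0$, so both sides of \e{geneq} may be evaluated term by term when $\mathcal K$ is small.
\end{proof}

\section{Orderings close to the natural one}
Theorem \ref{neg} is proved by perturbing the saddle-point argument of \cite{DG,OS20}. Let $P(z):=(\li(e^z)-\li(1))/z$. We need three facts from \cite{OS20}.
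\begin{enumerate}
\item (Theorem 2.1.) As $M\to\infty$, we have $M^{-1}\log F_{[M]}(e^{z/M})\to P(z)$, uniformly on compact subsets of $\Re z<0$.
\item (Sections 3.1, 3.2 and 3.4.) There is a point $z_0\approx-1.606+7.423i$ with $P'(z_0)=0$ and $\Re P(z_0)\approx0.068$. There is a polygonal path $\mathcal D$ in the upper half plane, from $2\pi$ to $-20\pi$, that meets the imaginary axis only at $8\pi i/5$. One of its segments, $\mathcal L$, lies in $\Re z<0$ and passes through $z_0$. At all other points of $\mathcal L$ we have $\Re P(z)<\Re P(z_0)$ and $\Re\big(P''(z_0)(z-z_0)^2\big)<0$.
\item (Proof of Theorem 3.1, with $m=-1$.) On $\mathcal D\setminus\mathcal L$ we have $F_{[M]}(e^{z/M})\ll e^{0.05M}$.
\end{enumerate}

\begin{prop}\label{dense}
Along any sequence of sets $S\subseteq[M]$ with $M\to\infty$ and $|S|/M\to1$,
\begin{equation*}
 \frac1M\log\big(|C_{011}(S)|+|C_{012}(S)|\big)\to\Re P(z_0).
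\end{equation*}
\end{prop}
\begin{proof}
The nonzero poles of $F_S(e^{z/M})$ lie on the imaginary axis and have $|z|\gqs2\pi$. Integrating over $\mathcal D$ and its conjugate therefore gives
\begin{equation}\label{cint}
 \pi M^\ell C_{01\ell}(S)=\Im\int_{\mathcal D}e^{z/M}\big(M(e^{z/M}-1)\big)^{\ell-1}F_S(e^{z/M})\,dz.
\end{equation}
We have $F_S(e^{z/M})=F_{[M]}(e^{z/M})G(z)$, where $G(z)$ is the product of $1-e^{bz/M}$ over the $n=o(M)$ integers $b\in[M]\setminus S$. On $\mathcal D$ we have $|G|\lqs e^{o(M)}$. So by (iii), the contribution of $\mathcal D\setminus\mathcal L$ to \e{cint} is at most $e^{(0.05+o(1))M}$ in size.

On a compact subset of $\Re z<0$ we have $\log(1-e^{bz/M})\ll\log(2M/b)$, and hence
\begin{equation*}
 \log G(z)\ll\sum_{b\lqs n}\log(2M/b)=o(M).
\end{equation*}
By (i), $F_S(e^{z/M})=e^{MP_M(z)}$ for holomorphic functions $P_M$ that converge to $P$, with all their derivatives, uniformly near $\mathcal L$. By Hurwitz's theorem, $P_M'$ has a zero $z_M$ tending to $z_0$.

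Translate $\mathcal L$ by $z_M-z_0$, and rejoin its ends to $\mathcal D$ by short segments. By (ii), for large $M$ we have $\Re P_M\lqs\Re P(z_0)-c$ on the short segments, and $\Re(P_M(z)-P_M(z_M))\lqs-c|z-z_M|^2$ on the translate. The substitution $z=z_M+s/\sqrt M$ and dominated convergence now show that the integral in \e{cint} equals $Z_M(z_0^{\ell-1}+o(1))$. Here
\begin{equation*}
 Z_M:=\Big(\frac{-2\pi}{MP''(z_0)}\Big)^{1/2}e^{MP_M(z_M)},
\end{equation*}
with a choice of square root that does not depend on $\ell$. Since $z_0$ is not real, $|\Im Z_M|+|\Im(Z_Mz_0)|\asymp|Z_M|$. As $M^{-1}\log|Z_M|\to\Re P(z_0)$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{neg}]
Suppose the statement fails for $\delta=1/n$, for every $n\in\N$. Then for each $n$ there is a permutation and an $N\gqs n$ such that $M:=\max S_N\lqs(1+2/n)N$ and
\begin{equation*}
 |C_{011}(S_N)|+|C_{012}(S_N)|<e^{0.06N}\lqs e^{0.06M}.
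\end{equation*}
These sets contradict Proposition \ref{dense}, because $\Re P(z_0)>0.06$.
\end{proof}

\end{document}
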